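# Second-Order Accurate Resampling for Empirical Copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests built on the empirical copula usually take their critical values from resampling. We determine the resulting error in the level of Cramér–von Mises tests, for the empirical copula and the empirical beta copula in any dimension. Efron's bootstrap, half-sampling and the beta bootstrap are all conservative by an explicit term of exact order $n^{-1/2}$. For the unsmoothed statistic, this term is strictly smallest for the beta bootstrap.

The error arises because these schemes compare a single observation with several thresholds. It disappears if one splits the sample into random halves, ranks each half separately, and subtracts the two empirical copulas. This scheme has no tuning parameter. Its level error is $O(n^{-1+\epsilon})$ for any fixed number of replicates, and $O(n^{-3/4+\epsilon})$ uniformly in that number.

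We also show that, up to $O(n^{-1+\epsilon})$, beta smoothing shifts the whole law of the normalized integrated squared error downwards by an explicit multiple of $n^{-1/2}$.

*AMS subject classifications*: 62G09, 62G20, 62E20, 62H15

*Keywords*: Empirical copula, Empirical beta copula, Bootstrap, Sample splitting, Asymptotic expansion

## 1 Introduction

Consider a random sample $X_1,\dots,X_n$ from a distribution on $\mathbb R^d$, $d\ge2$, with continuous margins $F_1,\dots,F_d$ and copula $C$. Let $R_{ij}$ be the rank of $X_{ij}$ in the $j$th coordinate. The empirical copula and the empirical beta copula of Segers, Sibuya and Tsukahara [17] are
$$
\mathbb C_n(u)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\mathbf 1\{R_{ij}\le nu_j\},\qquad
\mathbb C_n^\beta(u)=\frac1n\sum_{i=1}^n\prod_{j=1}^dF_{n,R_{ij}}(u_j),
$$
where $F_{n,r}$ is the distribution function of the beta law $\mathcal B(r,n+1-r)$. As only ranks are involved, we work with $U_i=(F_1(X_{i1}),\dots,F_d(X_{id}))$.

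Write $\dot C_j=\partial C/\partial u_j$. Under mild smoothness [16, 17], both $\sqrt n(\mathbb C_n-C)$ and $\sqrt n(\mathbb C_n^\beta-C)$ converge weakly to
$$
\mathbb G^C(u)=\mathbb U^C(u)-\sum_{j=1}^d\dot C_j(u)\,\mathbb U_j(u_j),
$$
where $\mathbb U^C$ is a $C$-Brownian bridge with margins $\mathbb U_j$. This limit depends on $C$, so critical values are found by resampling. Segers et al. [17] observed that the true level of such tests can be far from the nominal one. They left two problems open: the design of resampling schemes that do better, and the higher-order asymptotics of the estimators.

Many schemes are known to be consistent. They include Efron's bootstrap (Fermanian et al. [6]), the multiplier bootstrap (Rémillard and Scaillet [15]), subsampling (Kojadinovic and Stemikovskaya [13]), and sampling from smooth estimators (Kiriliouk et al. [12], Kojadinovic and Yi [14]). These results are of first order, and comparisons have relied on simulation; see also Bücher and Dette [4] and Beare and Seo [2]. The difficulty is that the linearization of $\sqrt n(\mathbb C_n-C)$ leaves a rough remainder of order $n^{-1/4}$, whose square affects the level at order $n^{-1/2}$.

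We solve both problems for Cramér–von Mises statistics. The setting covers $L^2$ confidence balls for $C$ and tests of exchangeability such as that of Genest et al. [7]. Our main result, Theorem 3.6, shows that at nominal level $\alpha$,
$$
\mathrm P(\text{reject})=\alpha-\kappa n^{-1/2}+O(n^{-2/3+\epsilon}),\qquad\kappa>0,
$$
for Efron's bootstrap, half-sampling and the beta bootstrap. Suppose instead that the replicates are
$$
\tfrac12\sqrt n\,(\mathbb C_A-\mathbb C_{A'}),
$$
where $\mathbb C_A$ and $\mathbb C_{A'}$ are the empirical copulas of two disjoint random halves of the sample. Then $\mathrm P(\text{reject})=\alpha+O(n^{-1+\epsilon})$ for any fixed number of replicates.

Half-samples are an old device (Hartigan [10]). For the variance of a sample quantile, the bootstrap is known to converge slowly (Hall and Martin [9]), and ordinary half-sampling has the same accuracy (Babu [1]). Rates of order $1/n$ for quadratic statistics of independent observations are due to Götze [8] and Bentkus and Götze [3]. We use Götze's symmetrization, applied to swaps of coordinates, in which the rank statistics are exactly quadratic. Studying a scheme through two replicates follows Bücher and Kojadinovic [5].

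Section 2 defines the schemes and brings them to a common form. Section 3 derives the expansions, and Section 4 compares their coefficients. Section 5 contains final remarks, and the Appendix collects auxiliary results.

## 2 The resampling schemes and their thresholds

We first describe the schemes and fix the notation. We then write each process as a sum of indicators whose thresholds do not depend on the observation concerned.

### 2.1 Four schemes

Let $B_nf(u)=\mathrm Ef(S/n)$, where the $S_j\sim\mathrm{Bin}(n,u_j)$ are independent. Then $\mathbb C_n^\beta=B_n\mathbb C_n$ [17, Lemma 2.6]. We treat two cases together: $\mathcal K$ is the identity if $\tau=0$, and $\mathcal K=B_n$ if $\tau=1$. Put $\mathbb G^0=\sqrt n(\mathcal K\mathbb C_n-C)$.

Let $A,A'$ be uniformly chosen disjoint subsets of $\{1,\dots,n\}$ of size $\lfloor n/2\rfloor$. In $\mathbb C_A$, ranks are computed within $A$.

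A *draw* is obtained by choosing $i$ uniformly and setting $V_j=y_{R_{ij}}(\zeta_j)$, with independent uniform variables $\zeta_j$. The choice $y_r(\zeta)=(r-1+\zeta)/n$ gives Efron's bootstrap with ties broken at random. The choice $y_r=F_{n,r}^{-1}$ samples from $\mathbb C_n^\beta$. Let $\mathbb C_n^*$ be the empirical copula of $n$ independent draws.

The replicates $\mathbb G^1,\mathbb G^2,\dots$ are conditionally independent copies of one of the following processes.

- **(E)** Efron's bootstrap: $\sqrt n\,\mathcal K(\mathbb C_n^*-\mathbb C_n)$.
- **(S)** Half-sampling: $\sqrt n\,\mathcal K(\mathbb C_A-\mathbb C_n)$.
- **(β)** Beta bootstrap: $\sqrt n\,(\mathcal K\mathbb C_n^*-\mathbb C_n^\beta)$, with draws from $\mathbb C_n^\beta$.
- **(H)** Halving: $\frac12\sqrt n\,\mathcal K(\mathbb C_A-\mathbb C_{A'})$.

For $\tau=0$, (S) is the scheme of [13] with subsample size $n/2$. For $\tau=1$, (β) is the smoothed beta bootstrap of [12].

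Let $\mathcal A$ be the identity, or let $\mathcal Af(u)=f(u)-f(u^\sigma)$ for a permutation $\sigma\neq\mathrm{id}$ of the coordinates. With the norm of $L^2([0,1]^d)$, put $T_b=\|\mathcal A\mathbb G^b\|^2$. Given $M$ replicates, with $(M+1)\alpha$ an integer, we *reject* if
$$
1+\#\{1\le b\le M:T_b\ge T_0\}\le(M+1)\alpha .
$$
For $M=\infty$ we reject if $\mathrm P^*(T_1\ge T_0)\le\alpha$, where $\mathrm P^*$ and $\mathrm E^*$ are conditional on the data.

If $\mathcal A$ is the identity, rejection means that a confidence ball misses $C$. Otherwise $T_0=n\|\mathcal A\mathcal K\mathbb C_n\|^2$ under the hypothesis $\mathcal AC=0$, and rejection is a type I error.

### 2.2 Preliminaries on smoothness and orders of magnitude

Write $s(y)=\{y(1-y)\}^{1/2}$, $s_j=s(u_j)$ and $\rho(u)=\min_js_j$. The letter $K$ denotes constants. The following condition is assumed throughout.

**Condition 2.1.** The copula $C$ has a density that is continuous and positive on $(0,1)^d$. On this set $C$ is three times continuously differentiable and, for all $j,k,l$,
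$$
|\partial_k\dot C_j|\le K/s_k^2,\qquad|\partial_k\partial_l\dot C_j|\le K/(s_k^2s_l^2).
$$

The first bound comes from Segers [16]. The density may be unbounded: Gaussian and Clayton copulas are allowed (see the Appendix).

Fix a small $\delta>0$. We use the following conventions, uniformly in all indices.

- $X\prec y$, or $X=O_\prec(y)$, means that $\|X\|_{L^p}\le K_{p,\epsilon}n^\epsilon y$ for all $p$ and all $\epsilon>0$.
- $X=\tilde O(y)$ means that $\|X\|_{L^p}\le K_pn^{c\delta}y$ for all $p$, with $c$ independent of $p$ and $\delta$.
- A quantity is *negligible* if it is smaller than every power of $1/n$. Events of negligible probability are discarded without comment.
- The *first differences* of a statistic are its changes when one observation is replaced, maximized over the new value. *Mixed differences* are the second differences in two distinct observations.

Call $u$ *interior* if $\rho(u)^2\ge n^{-1+\delta}$. The other points have measure $O(n^{-1+\delta})$, and $\rho^{-2}$ has integral $O(\log n)$ over the interior points.

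The $j$th *window* of an interior $u$ is the interval about $u_j$ of radius $n^\epsilon s_j/\sqrt n$, with $\epsilon<\delta/4$ arbitrarily small. On it, $s(\cdot)\asymp s_j$. Since $|\ddot C_{jk}|\le K/(s_js_k)$, Condition 2.1 has two consequences.

- **(W1)** An observation lies in two windows of different coordinates with probability $\prec1/n$.
- **(W2)** The conditional probability of a lower orthant in the other coordinates, given $U_{ij}=y$, varies by $\prec1/(s_j\sqrt n)$ as $y$ runs through the $j$th window.

An empirical copula is uniformly within $O_\prec(n^{-1/2})$ of the copula that was sampled, by Kiefer's inequality and Lipschitz continuity. Also $\|B_nC-C\|_\infty\le d/(2\sqrt n)$ [17, Lemma 3.2]. Hence
$$
\sup_u|\mathbb G^b(u)|\prec1. \tag{2.1}
$$

### 2.3 Threshold representation

Each $\mathbb G^b$ involves one or two empirical copulas. Each of these averages over $m\in\{n,\lfloor n/2\rfloor\}$ *items*, which are observations or draws. Item $l$ is attached to an observation $i(l)$, and we write $l\sim l'$ if $i(l)=i(l')$.

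Each empirical copula is evaluated at $w=u$ or, if it is smoothed, at $w=S/n$. With $\mathrm E_S$ denoting the average over $S$,
$$
\mathbb G^b(u)=n^{-1/2}\,\mathrm E_S\sum_l\lambda_l\prod_ja_{lj}-\sqrt n\,C(u)\mathbf 1\{b=0\}.
$$
Here $a_{lj}$ indicates that the $j$th rank of item $l$ is at most $mw_j$, and the $\lambda_l$ are bounded weights. Let $\omega_i^b=\sum_{i(l)=i}\lambda_l$. Then $\omega_i^0=1$ and $\omega_i^b\prec1$, while $\sum_i\omega_i^b=0$ for $b\ge1$. We call $S$ and the resampling randomness the *auxiliary variables*.

Put $\chi_{lj}=\sqrt n(w_j-u_j)$, subtracting $\sqrt n\{y_{\lfloor nu_j\rfloor}(\zeta_{lj})-u_j\}$ if $l$ is a draw from $\mathbb C_n^\beta$. This variable is independent of the data and the weights, and has mean $O(n^{-1/2})$. Summing over the items $l'$ of the same empirical copula as $l$, define
$$
Y_{lj}=\frac{\sqrt n}m\sum_{l'}(\mathbf 1\{U_{i(l')j}\le u_j\}-u_j),\qquad\vartheta_{lj}=\chi_{lj}-Y_{lj}.
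$$

**Lemma 2.2.** *Let $u$ be interior. Almost surely $a_{lj}=\mathbf 1\{U_{i(l)j}\le q_{lj}\}$, where $q_{lj}$ depends only on the auxiliary variables and on the $U_{kj}$ with $k\ne i(l)$. Put $\theta_{lj}=\sqrt n(q_{lj}-u_j)$.*

*(i) We have $\theta_{lj}\prec s_j$ and $\theta_{lj}-\vartheta_{lj}\prec n^{-1/4}$.*

*(ii) Replacing one or two observations changes $q_{lj}$ by $\prec1/n$, uniformly in the new values. For an item not attached to them, $a_{lj}$ can change only if its rank is $mw_j+O_\prec(1)$.*

*(iii) Suppose that $l$ is not a draw, that $F\prec1$, and that $F$ has first differences $\prec n^{-1/2}$. Then, conditionally on the auxiliary variables, $\mathrm E[F(\theta_{lj}-\vartheta_{lj})]\prec n^{-1/2}$.*

*Proof.* We drop the index $j$. Suppose first that $l$ is not a draw. Then $q_l$ is the $\lfloor mw\rfloor$th smallest of the other $m-1$ values. Part (i) follows from Bernstein's inequality, its second claim being Bahadur's representation. Part (ii) holds because ranks move by at most two and uniform spacings are $\prec1/n$.

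For (iii), note that
$$
\sum_{l'}(a_{l'}-\mathbf 1\{U_{i(l')}\le u\})=mn^{-1/2}\vartheta_l+O(1).
$$
Each summand is nonzero with probability $\prec n^{-1/2}$. Multiply it by $F$, replace observation $i(l')$ in $F$ by an independent copy, integrate, and undo the replacement. This gives $\mathrm E[F(q_{l'}-u)]+O_\prec(1/n)$. Since $q_{l'}-q_l\prec1/n$, part (iii) follows.

Now let $l$ be a draw. When $U_{i(l)}$ increases past another observation, the draws attached to $i(l)$ move up and keep their order, while those attached to the other observation move down. So the rank of $V_l$ is nondecreasing in $U_{i(l)}$. Thus $q_l$ is the $r_l$th smallest of the other observations, where $r_l$ is the largest rank of $U_{i(l)}$ for which $a_l=1$.

For $r/n$ in the window,
$$
y_{r+1}(\zeta)-y_r(\zeta)=n^{-1}\{1+O_\prec(1/(s\sqrt n))\}. \tag{2.2}
$$
This is trivial for (E). For (β), let $p(y)=\binom nry^r(1-y)^{n-r}$. Then
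$$
F_{n,r}-F_{n,r+1}=p,\qquad F_{n,r+1}'=\frac{(n-r)p}{1-y},\qquad(\log p)'=\frac{r-ny}{s(y)^2}.
$$
Since $y_r-r/n\prec s/\sqrt n$, we get $F'_{n,r+1}=np(y_r)\{1+O_\prec(1/(s\sqrt n))\}$ on $[y_r,y_r+2/n]$, which proves (2.2).

Given the data, the $V_l$ are independent and uniform. Let $\bar V$ be the $\lfloor nw\rfloor$th smallest. Replacing boundedly many observations moves $\prec1$ draws arbitrarily and, by (2.2), moves the other draws in the window by $\prec1/n$. Hence $\bar V$ moves by $\prec1/n$. This proves the second claim of (ii), because an interval of length $\prec1/n$ contains $\prec1$ draws.

It also shows that $y_{r_l}(\zeta_l)=\bar V+O_\prec(1/n)$, both before and after a replacement. By (2.2),
$$
r_l/n=\bar V-\{y_{\lfloor nu\rfloor}(\zeta_l)-u\}+O_\prec(1/n).
$$
The first claims of (i) and (ii) follow.

Finally, apply Bahadur's representation to $\bar V$ and to $q_l$. Up to $O_\prec(n^{-1/4})$, it shows that $\vartheta_l-\theta_l$ equals
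$$
n^{-1/2}\sum_{l'}(\mathbf 1\{V_{l'}\le u\}-\mathbf 1\{U_{i(l')}\le u\})
$$
minus its conditional mean given the data. The summands are conditionally independent and nonzero with probability $\prec n^{-1/2}$, so this is $\prec n^{-1/4}$. ∎

Define
$$
\begin{aligned}
\psi_u(x)&=\mathbf 1\{x\le u\}-C(u)-\sum_j\dot C_j(u)(\mathbf 1\{x_j\le u_j\}-u_j),\\
z_u(x,q)&=\mathbf 1\{x\le q\}-\mathbf 1\{x\le u\}-\sum_j\dot C_j(u)(\mathbf 1\{x_j\le q_j\}-\mathbf 1\{x_j\le u_j\}).
\end{aligned}
$$
Within each empirical copula, $\sum_la_{lj}=\lfloor mw_j\rfloor$. Therefore
$$
\mathbb G^b=\mathbb L^b+\mathrm E_S\mathbb R^b+D^b, \tag{2.3}
$$
where $D^b=O(n^{-1/2})$ is nonrandom and
$$
\mathbb L^b(u)=n^{-1/2}\sum_i\omega_i^b\psi_u(U_i),\qquad\mathbb R^b(u)=n^{-1/2}\sum_l\lambda_lz_u(U_{i(l)},q_l).
$$
The bound (2.1) also holds for $\mathbb L^b$. The function $z_u(\cdot,q_l)$ vanishes outside the windows. If $x$ lies in the $j$th window only, then
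$$
z_u(x,q)=(\mathbf 1\{x_j\le q_j\}-\mathbf 1\{x_j\le u_j\})\,(\mathbf 1\{x_{-j}\le u_{-j}\}-\dot C_j(u)). \tag{2.4}
$$
Let $\xi_{ij}(u)$ be $\mathbf 1\{U_{i,-j}\le u_{-j}\}$ minus its conditional mean given $U_{ij}$. It does not depend on $u_j$.

**Lemma 2.3.** *For interior $u$ we have $\mathbb R^b(u)\prec n^{-1/4}$. If interior points $u,u'$ differ in one coordinate only, then*
$$
\mathbb G^b(u)-\mathbb G^b(u')\prec|u-u'|^{1/2}+n^{-1/2}.
$$

*Proof.* The $k$th window contains $\prec s_k\sqrt n$ items. By (2.4), (W1) and (W2), we have $\mathbb R^b=\sum_k\mathbb M_k+O_\prec(n^{-1/2})$, where
$$
\mathbb M_k(u)=n^{-1/2}\sum_l\lambda_l(a_{lk}-\mathbf 1\{U_{i(l)k}\le u_k\})\,\xi_{i(l)k}(u).
$$
Condition on the auxiliary variables and all $k$th coordinates. The coefficients are then fixed and the $\xi_{ik}$ are independent and centered. Hoeffding's inequality gives $\mathbb M_k\prec n^{-1/4}$.

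Now move $u_j$ by $x$, coupling the binomial variables monotonically. In $\mathbb M_j$, only $\prec nx+1$ coefficients change. In $\mathbb M_k$ with $k\ne j$, each $\xi_{ik}$ changes by a variable of conditional variance at most $Kx/s_k^2$. Bernstein's inequality gives the claimed bound in both cases.

It gives the same bound for the increments of the empirical processes that make up $\mathbb L^b$. Finally, $\dot C_k$ changes by at most $K\min(1,x/s_k^2)$, where $s_k$ is taken at the endpoint at which it is smaller. This change multiplies a marginal process of size $\prec s_k$, and $s_k\min(1,x/s_k^2)\le\sqrt x$. ∎

## 3 Asymptotics for the statistics and the tests

Let $T=\|\mathcal A\mathbb G^C\|^2$ have distribution function $H$ and density $h$. Put
$$
\Gamma_j(u,v)=\mathbf 1\{u_j=v_j\}\{\dot C_j(u\wedge v)-\dot C_j(u)\dot C_j(v)\}.
$$
Let $\gamma_j(y)$ be the integral over $u_{-j}$, at $u_j=y$, of $\Gamma_j(u,u)$ if $\mathcal A$ is the identity, and of $2\Gamma_j(u,u)-2\Gamma_j(u,u^\sigma)$ otherwise. Since $\Gamma_j$ is a conditional covariance, $\gamma_j\ge0$. Moreover $\gamma_j>0$ unless $\sigma(j)=j$.

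Let $(\tau_1,\tau_2)=(\tau,\tau)$ for (E) and (S), and $(\tau_1,\tau_2)=(\tau+1,1)$ for (β). With $Z$ standard normal, put
$$
g(a)=\mathrm E\bigl|a+\sqrt{\tau_1+\tau_2}\,Z\bigr|-\frac{\sqrt{\tau_1}+\sqrt{\tau_2}}{\sqrt\pi}.
$$
Then $g(a)>g(0)\ge0$ for $a\neq0$. For (H), put $g=0$. Define
$$
N=\sum_j\int_0^1\gamma_j(y)s(y)\,g\Bigl(\frac{\mathbb U_j(y)}{s(y)}\Bigr)dy,\qquad\mu=\frac\tau{\sqrt\pi}\sum_j\int_0^1\gamma_j(y)s(y)\,dy,
$$
and
$$
\nu(x)=h(x)\,\mathrm E[N\mid T=x],\qquad H_n=H-n^{-1/2}\nu .
$$
By Lemma A.2, $h$ and $\nu$ are Schwartz functions. Finally, let $r_n=n^{-1}$ for (H) and $r_n=n^{-2/3}$ otherwise.

We show that the variables $\tilde T_b=T_b+\mu n^{-1/2}$ behave like independent ones, with distribution function $H$ for $b=0$ and $H_n$ for $b\ge1$. Subsections 3.1 and 3.2 treat their characteristic function at low and high frequencies. Subsection 3.3 is needed only for large $M$, and Subsection 3.4 assembles the results. Throughout, $|t|$ is the $\ell^1$ norm and a hat denotes the Fourier–Stieltjes transform.

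### 3.1 Low frequencies

Call $u,v$ *compatible* if, for each $j$, either $u_j=v_j$ or $|u_j-v_j|>n^{-1/2+\delta}$. When two interior points occur, $\rho$ denotes the smaller of $\rho(u)$ and $\rho(v)$.

**Lemma 3.1.** *Let $u$ be interior and $q=u+\theta/\sqrt n$ with $\theta_j\prec s_j$. Then $\int|z_u(x,q)|\,dC(x)\prec n^{-1/2}$ and*
$$
\int z_u(x,q)\,dC(x)=\frac{\theta^\top\ddot C(u)\theta}{2n}+O_\prec\Bigl(\frac1{n^{3/2}\rho}\Bigr)\prec\frac1n. \tag{3.1}
$$
*There are bounded nonrandom functions $\Theta_j$ such that, for $v\in(0,1)^d$ compatible with $u$,*
$$
\int z_u(x,q)\psi_v(x)\,dC(x)=n^{-1/2}\sum_j\bigl\{\theta_j\Theta_j(u,v)-\tfrac12|\theta_j|\Gamma_j(u,v)\bigr\}+O_\prec(1/n). \tag{3.2}
$$
*If moreover $v$ is interior and $q'=v+\theta'/\sqrt n$ with $\theta'_j\prec s(v_j)$, then*
$$
\int z_u(x,q)z_v(x,q')\,dC(x)=\frac1{2\sqrt n}\sum_j\Gamma_j(u,v)\bigl(|\theta_j|+|\theta_j'|-|\theta_j-\theta_j'|\bigr)+O_\prec(1/n). \tag{3.3}
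$$

*Proof.* The integral in (3.1) equals $C(q)-C(u)-\nabla C(u)\cdot(q-u)$. Apply Taylor's formula, noting that $s_js_ks_l|\partial_j\partial_k\partial_lC|\le K/\rho$.

For (3.2) and (3.3), by (W1) we may use (2.4) on each window separately. By (W2), conditional expectations given $x_j$ can be evaluated at $x_j=u_j$ at a total cost $\prec1/n$.

If $v_j\ne u_j$, then $\psi_v$ does not depend on $x_j$ within the window, and the contribution to (3.2) is linear in $\theta_j$. If $v_j=u_j$, then $\psi_v$ contains the term $\mathbf 1\{x_j\le u_j\}(\mathbf 1\{x_{-j}\le v_{-j}\}-\dot C_j(v))$. This adds $n^{-1/2}\Gamma_j\min(\theta_j,0)=\frac12n^{-1/2}\Gamma_j(\theta_j-|\theta_j|)$.

In (3.3), the $j$th contribution is $\Gamma_j$ times the length of the overlap of the intervals from $u_j$ to $q_j$ and from $u_j$ to $q_j'$. ∎

From now on, a prime marks quantities formed at $v$ with an independent binomial vector $S'$.

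**Lemma 3.2.** *Let $F=\tilde O(1)$ have first differences $\tilde O(n^{-1/2})$ and mixed differences $\tilde O(1/n)$. For compatible interior $u,v$,*
$$
\mathrm E[F\,\mathbb R^b(u)\mathbb R^{b\prime}(v)]=\frac1{2n^{3/2}}\sum_j\Gamma_j(u,v)\,\mathrm E\Bigl[F\sum_{l\sim l'}\lambda_l\lambda_{l'}\bigl(|\theta_{lj}|+|\theta'_{l'j}|-|\theta_{lj}-\theta'_{l'j}|\bigr)\Bigr]+\tilde O\Bigl(\frac1{n\rho}\Bigr).
$$

*Proof.* Condition on the auxiliary variables and expand the product. For $l\sim l'$, replace the common observation in $F$ by an independent copy, apply (3.3), and undo the replacement. Each such term has error $\tilde O(1/n)$. Their total weight is $\prec1$, which gives the stated main term.

It remains to show that each of the $O(n^2)$ other terms, before multiplication by $1/n$, is $\tilde O(n^{-2}/\rho)$. Fix all observations except $x=U_{i(l)}$ and $y=U_{i(l')}$. Write
$$
z_u(x,q_l)=Z_0(x)+Z_1(x,y),
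$$
where $Z_0$ uses a fixed reference value of $y$. Lemma 3.1 gives $\int Z_0\,dC\prec1/n$ and $\int|Z_0|\,dC\prec n^{-1/2}$.

By Lemma 2.2(ii), $Z_1$ vanishes unless $x$ belongs to a set of probability $\prec1/n$ that does not depend on $y$. Since $\nabla C$ varies by $\prec1/(\rho\sqrt n)$ over the windows, also $\sup_y|\int Z_1(x,y)\,dC(x)|\prec n^{-3/2}/\rho$. Decompose the other factor likewise as $Z_0'(y)+Z_1'(x,y)$.

Write $F=F_{00}+F_{10}(x)+F_{01}(y)+F_{11}(x,y)$, with terms of orders $1$, $n^{-1/2}$, $n^{-1/2}$ and $n^{-1}$. Then $\iint FZ_0Z_0'=\tilde O(n^{-2})$. Next, $\int FZ_1\,dC(x)=\tilde O(n^{-3/2}/\rho)$, so $\iint FZ_1Z_0'=\tilde O(n^{-2}/\rho)$. The term $FZ_0Z_1'$ is symmetric. Finally, $Z_1Z_1'$ is supported on a product set of probability $\prec n^{-2}$. ∎

**Proposition 3.3.** *Uniformly in $|t|\le3n^\delta$,*
$$
\mathrm E\exp\{\mathrm i(t_0\tilde T_0+t_1\tilde T_1+t_2\tilde T_2)\}=\hat H(t_0)\hat H_n(t_1)\hat H_n(t_2)+\tilde O(r_n).
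$$

*Proof.* Put $T_b^L=\|\mathcal A\mathbb L^b\|^2$ and $\Psi=\exp(\mathrm i\sum_bt_bT_b^L)$. Non-interior points contribute $\tilde O(1/n)$ to $T_b-T_b^L$, by (2.1), and are omitted.

*Step 1: linearization.* Let $f=\mathcal A^*\mathcal A\mathbb L^b$. By (2.3) and Lemma 2.3,
$$
T_b-T_b^L=2\int f\,\mathrm E_S\mathbb R^b\,du+\tilde O(n^{-1/2}).
$$
Square the integral and apply Lemma 3.2 with $F=f(u)f(v)$. We have $\Gamma_j(u,v)=0$ for almost all $(u,v)$. The incompatible pairs have measure $\tilde O(n^{-1/2})$, and there the integrand is $\prec n^{-1/2}$. Thus $\mathrm E(T_b-T_b^L)^2=\tilde O(1/n)$, and
$$
\mathrm Ee^{\mathrm i\sum t_bT_b}=\mathrm E\Psi+\mathrm i\sum_bt_b\,\mathrm E[\Psi(T_b-T_b^L)]+\tilde O(1/n). \tag{3.4}
$$
So we must evaluate $\mathrm E[\Psi\{\mathbb G^b(u)\mathbb G^b(v)-\mathbb L^b(u)\mathbb L^b(v)\}]$ for $v=u$ and $v=u^\sigma$.

*Step 2: terms with one remainder.* Let $u,v$ be compatible and $F=\Psi\mathbb L^b(v)$. For each item $l$, expand $F$ to first order in the contribution of observation $i=i(l)$ to the linear processes. The error is $\tilde O(1/n)$, and it multiplies a term $z_u$ that is nonzero with probability $\prec n^{-1/2}$.

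Since $q_l$ does not depend on $U_i$, we may integrate over $U_i$ using (3.1) and (3.2). In the derivative of $\Psi$, formula (3.2) is integrated over its second point, and the incompatible points there contribute $\tilde O(1/n)$. Restoring the contribution of $U_i$, we obtain
$$
\mathrm E[F\mathbb R^b(u)]=n^{-3/2}\sum_l\mathrm E\Bigl[\lambda_l\Psi\Bigl\{P_l(\theta_l)-\tfrac12\omega^b_{i(l)}\sum_j\Gamma_j(u,v)|\theta_{lj}|\Bigr\}\Bigr]+\tilde O\Bigl(\frac1{n\rho}\Bigr), \tag{3.5}
$$
where
$$
P_l(\theta)=\tfrac12\mathbb L^b(v)\,\theta^\top\ddot C(u)\theta+\sum_j\theta_j\Bigl\{\omega^b_{i(l)}\Theta_j(u,v)+2\mathrm i\,\mathbb L^b(v)\sum_ct_c\omega^c_{i(l)}\langle\mathcal A\mathbb L^c,\mathcal A\Theta_j(u,\cdot)\rangle\Bigr\}.
$$
The same expansion gives $\mathrm E[F\mathbb R^b(u)]=\tilde O(n^{-1/2})$ when $v$ is incompatible, and also when $F=\Psi$.

*Step 3: parity.* Replace $\theta_l$ by $\vartheta_l=\chi_l-Y_l$ in $\mathrm E[\lambda_l\Psi P_l]$. For a draw, this costs $\tilde O(n^{-1/4}\rho^{-2})$ by Lemma 2.2(i). Otherwise it costs $\tilde O(n^{-1/2}\rho^{-2})$ by Lemma 2.2(iii), applied to one factor $\theta_{lj}$ at a time.

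The terms linear in $\chi_l$ have expectation $\tilde O(n^{-1/2}\rho^{-2})$. All other terms are smooth *odd* functions of the centered linear statistics $(\mathbb L^0,\mathbb L^1,\mathbb L^2,\mathbb L^b(v),Y_l)$. By Lemma A.1, applied given the auxiliary variables, their expectations are also $\tilde O(n^{-1/2}\rho^{-2})$.

For the same reason $\mathrm E[\Psi\mathbb L^b(v)]=\tilde O(n^{-1/2})$. Hence all terms containing $D^b$ are $\tilde O(1/n)$.

Now add (3.5), its counterpart with $u$ and $v$ exchanged, and Lemma 3.2 with $F=\Psi$. The terms in $|\theta_{lj}|$ and $|\theta'_{l'j}|$ cancel, leaving
$$
\mathrm E[\Psi\{\mathbb G^b(u)\mathbb G^b(v)-\mathbb L^b(u)\mathbb L^b(v)\}]=n^{-1/2}\sum_j\Gamma_j(u,v)\,\mathrm E[\Psi\mathcal E_j]+\tilde O(r_n\rho^{-2}),
$$
where
$$
\mathcal E_j=-\frac1{2n}\sum_{l\sim l'}\lambda_l\lambda_{l'}\,|\theta_{lj}-\theta'_{l'j}|. \tag{3.6}
$$
The points $u$ incompatible with $u^\sigma$ have measure $\tilde O(n^{-1/2})$, so they contribute $\tilde O(1/n)$ to (3.4).

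*Step 4: evaluation of $\mathcal E_j$.* Let $u_j=v_j$. By the Berry–Esseen theorem for the binomial law, $\chi_{lj}$ is within Wasserstein distance $\prec n^{-1/2}$ of a centered normal law.

For $b=0$, and for scheme (H), each observation carries at most one item, and $n^{-1}\sum_l\lambda_l^2=1+O(1/n)$. If $\tau=0$, then $\mathcal E_j=0$. If $\tau=1$, monotonicity gives $|\theta_{lj}-\theta'_{lj}|=\operatorname{sgn}(S_j-S_j')(\theta_{lj}-\theta'_{lj})$. Lemma 2.2(iii) lets us replace this by $|S_j-S_j'|/\sqrt n$. In both cases,
$$
\mathrm E[\Psi\mathcal E_j]=-\tau\pi^{-1/2}s_j\,\mathrm E\Psi+\tilde O(n^{-1/2}).
$$

For the other schemes and $b\ge1$, replace $\theta$ by $\vartheta$ at a cost $\prec n^{-1/4}$. Each observation carries a centering item of weight $-1$ and resampled items of total weight $W_i$. We have $n^{-1}\sum W_i=1$ and $n^{-1}\sum W_i^2=2+O_\prec(n^{-1/2})$.

The normal approximation to $\chi_{lj}$ has variance $\tau_1s_j^2$ for a resampled item and $\tau_2s_j^2$ for a centering item. Their values of $Y_{lj}$ differ by $\mathbb U_j^b=n^{-1/2}\sum_i\omega_i^b(\mathbf 1\{U_{ij}\le u_j\}-u_j)$. Averaging over the $\chi$'s, we find the following contributions to $\mathcal E_j$.

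- Two resampled items contribute $-s_j(\sqrt\tau+\sqrt{\tau_1})/\sqrt\pi$. For (β), the first term comes from a draw paired with itself and the second from distinct draws.
- Two centering items contribute $-s_j\sqrt{\tau_2/\pi}$.
- Mixed pairs contribute $\mathrm E_Z|\mathbb U_j^b+s_j\sqrt{\tau_1+\tau_2}\,Z|$.

Therefore
$$
\mathrm E[\Psi\mathcal E_j]=\mathrm E\bigl[\Psi s_j\{g(\mathbb U_j^b/s_j)-\tau\pi^{-1/2}\}\bigr]+\tilde O(n^{-1/4}).
$$

*Step 5: Gaussian limit.* Given the weights, replace the linear statistics by Gaussian ones using Lemma A.1. Since $\Psi$ is even, this changes $\mathrm E\Psi$ by $\tilde O(1/n)$. It changes the last display by $\tilde O(n^{-1/6})$, as one sees by mollifying the Lipschitz function $s_jg(\cdot/s_j)$ at scale $n^{-1/6}$.

The Gaussian vector is $\Omega^{1/2}$ applied to three independent copies of $(\mathbb G^C,\mathbb U_1,\dots,\mathbb U_d)$, where $\Omega_{bc}=n^{-1}\sum_i\omega_i^b\omega_i^c$. In each scheme $\Omega-I\prec n^{-1/2}$ and $\mathrm E\Omega=I+O(1/n)$. A second-order expansion in $\Omega$ shows that replacing $\Omega$ by $I$ costs $\tilde O(1/n)$ in $\mathrm E\Psi$. In the last display it costs $\tilde O(n^{-1/2})$.

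Let $(T_b^\circ,N_b)$ be independent copies of $(T,N)$. Integrating over $u$, we see that (3.4) equals
$$
\mathrm E\Bigl[e^{\mathrm i\sum t_bT_b^\circ}\Bigl\{1+\mathrm in^{-1/2}\Bigl(t_1N_1+t_2N_2-\mu\sum_bt_b\Bigr)\Bigr\}\Bigr]+\tilde O(r_n).
$$
The shift by $\mu n^{-1/2}$ removes the term in $\mu$. Since $\hat H_n(t)=\mathrm E[e^{\mathrm itT}(1+\mathrm itn^{-1/2}N)]$, the result follows. ∎

### 3.2 High frequencies

Exchanging the first coordinates of two observations leaves every margin unchanged. This provides many independent binary variables in which all the statistics are quadratic polynomials.

**Proposition 3.4.** *Fix $k\ge0$ and $\eta\in[0,1/2)$, and let $J\subset\{1,\dots,n\}$ have at least $n^{1-\eta}/2$ elements. Let $T_0,\dots,T_k$ be computed from samples that share the $U_i$, $i\in J$, and take their other observations from an independent sample $\mathcal O$ from $C$. Then $\mathrm E|\mathrm E(e^{\mathrm i\sum t_bT_b}\mid\mathcal O)|$ is negligible, uniformly in $n^{\eta+\delta}\le|t|\le n^{1-\delta}$.*

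*Proof.* If $\mathcal A$ is not the identity, relabel the coordinates so that $\sigma(1)\neq1$. Choose signs $\varepsilon_b$ with $\varepsilon_0=1$ and $|\sum_b\varepsilon_bt_b|=|t|$.

Consider two groups of indices in $J$. In the first, $\omega_i^b=1+O(1/n)$ for all $b$; in the second, $\omega_i^b=\varepsilon_b+O(1/n)$. Each group contains a fixed positive fraction of $J$. If all $\varepsilon_b=1$, split the single group in two. Within each group, pair the indices without looking at the data.

To *swap* a pair $\{i,i'\}$ is to exchange $U_{i1}$ and $U_{i'1}$, together with the variables $\zeta_{l1}$ of their draws. This exchanges the first ranks of the corresponding items and changes no other rank. Condition on everything up to swaps. The states $e_p\in\{0,1\}$ of the pairs are then independent, and
$$
\mathbb G^b=\mathbb G^b_\circ+n^{-1/2}\sum_pe_pf_p^b
$$
with fixed bounded functions $\mathbb G_\circ^b$ and $f_p^b$.

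Fix disjoint closed intervals $I_1,\dots,I_L\subset(0,1/2)$. A pair has *type* $m$ if two conditions hold:

- its first coordinates $x_1<x_1'$ lie in the left and right thirds of $I_m$;
- its remaining coordinate vectors are $x_{-1}\in[0.6,0.7]^{d-1}$ and $x'_{-1}\in[0.8,0.9]^{d-1}$.

Let $e_p=1$ when $x_1$ is matched with $x_{-1}$. For such pairs, Condition 2.1 keeps the probability of $e_p=1$ away from $0$ and $1$.

Put $\ell=\lceil n^{1+\delta/2}/|t|\rceil$. Each group contains $\ell$ pairs of each type, except with negligible probability. We select these pairs and condition on the other $e_p$.

All normalized ranks of items are within $n^{-1/3}$ of the corresponding $U_{i(l)j}$, on an event that is invariant under swaps. Consequently $f_p^b$ equals $\omega_i^bf_p$, where
$$
f_p(u)=\mathbf 1\{x_1\le u_1<x_1'\}(\mathbf 1\{x_{-1}\le u_{-1}\}-\mathbf 1\{x'_{-1}\le u_{-1}\}).
$$
The error is negligible unless some coordinate of $u$ is within $2n^{-1/3}$ of one of the pair.

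Functions $f_p$ of different types have separated supports. So do $f_p$ and $u\mapsto f_{p'}(u^\sigma)$, for any types. For equal types, $\langle f_p,f_{p'}\rangle$ is bounded away from zero. Up to a negligible error, the conditional characteristic function therefore factorizes over the $L$ types.

Let $e,e'$ be the states of one type in the two groups. The corresponding factor is $\mathrm Ee^{\mathrm iQ}$, with
$$
Q=\sum_{p,p'}c_{pp'}e_pe'_{p'}+Q_1(e)+Q_2(e'),\qquad|c_{pp'}|\asymp|t|/n .
$$
Let $\tilde e$ be an independent copy of $e$, and put $y_{p'}=\sum_pc_{pp'}(e_p-\tilde e_p)$. By the Cauchy–Schwarz inequality,
$$
|\mathrm Ee^{\mathrm iQ}|^2\le\mathrm E\prod_{p'}\bigl|\mathrm E(e^{\mathrm iy_{p'}e'_{p'}}\mid e,\tilde e)\bigr|\le\mathrm E\exp\Bigl(-K^{-1}\sum_{p'}y_{p'}^2\mathbf 1\{|y_{p'}|\le1\}\Bigr).
$$
Each $y_{p'}$ has standard deviation of order $\varsigma=|t|\sqrt\ell/n$. Here $\ell\varsigma^2\asymp n^\delta$ and $\ell\ge n^{3\delta/2}$, so $\varsigma\le Kn^{-\delta/4}$.

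By the Berry–Esseen and Chebyshev inequalities, the event $\varsigma n^{-\delta/4}<|y_{p'}|\le1$ fails with probability at most $Kn^{-\delta/4}$. By Markov's inequality, it holds for at least half of the $p'$, except with probability $Kn^{-\delta/4}$. In that case the sum in the exponent is at least $n^{\delta/2}/K$.

Each factor is thus at most $Kn^{-\delta/8}$. Since $L$ is arbitrary, the proof is complete. ∎

### 3.3 Stability of the resampling distribution

**Lemma 3.5.** *Let $\varphi$ be a nonrandom function with $\|\varphi'\|_\infty+\|\varphi''\|_\infty=\tilde O(1)$. Replacing $U_i$ by an independent copy changes $\mathrm E^*\varphi(T_1)$ by $\tilde O(1/n)$.*

*Proof.* Denote the change by $\Delta$, and omit the non-interior points as before. By Lemma 2.2(ii), $\sum_l|\Delta a_{lj}|\prec1$, so $\Delta\mathbb G^1(u)\prec n^{-1/2}$. We claim that
$$
\Delta\mathbb G^1(u)=n^{-1/2}\omega_i^1\Delta\psi_u(U_i)+\sum_j\mathbb V_j(u)+\mathrm{rem}(u),\qquad\int|\mathrm{rem}|\,du\prec1/n,
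$$
where
$$
\mathbb V_j(u)=n^{-1/2}\sum_{i(l)\ne i}\lambda_l\,\mathrm E_S(\Delta a_{lj})\,\xi_{i(l)j}(u).
$$
Indeed, $\mathbb G^1$ differs from $n^{-1/2}\mathrm E_S\sum_l\lambda_l\{\prod_ja_{lj}-\sum_j\dot C_j(u)a_{lj}\}$ by a nonrandom function. The remainder has three sources.

- The old or new $U_i$ may lie in a window of $u$.
- One of the $\prec1$ items with $\Delta a_{lj}\ne0$ may lie in a window $k\neq j$.
- The centering $\dot C_j(u)$ has been replaced by the one in $\xi_{i(l)j}$.

The first two give errors $\prec n^{-1/2}$ on sets of $u$ of measure $\prec n^{-1/2}$. The third costs $\prec1/(ns_j)$ by (W2). This proves the claim.

Fix $u_{-j}$ and an interval $I$ of length at least $1/n$. By Lemma 2.2(ii), the numbers $c_l=\int_I\mathrm E_S\Delta a_{lj}\,du_j$ satisfy $\max|c_l|\prec1/n$ and $\sum|c_l|\prec|I|$. Conditionally on the $j$th coordinates and the auxiliary variables, Hoeffding's inequality gives
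$$
\int_I\mathbb V_j\,du_j\prec n^{-1}|I|^{1/2}.
$$

We now argue as for Young's integral [18]. Let $f=\mathcal A^*\mathcal A\mathbb G^1$. Bisect the range of $u_j$ repeatedly, down to length of order $1/n$, and expand $f$ in successive differences of its interval averages. By Lemma 2.3, the level of length $x$ contributes $\prec x^{-1}\cdot x^{1/2}\cdot n^{-1}x^{1/2}=1/n$ to $\int f\mathbb V_j\,du_j$. The residual at the finest level contributes $\prec n^{-1/2}\cdot n^{-1/2}$. There are $O(\log n)$ levels, so $\int f\mathbb V_j\,du\prec1/n$. It follows that
$$
\Delta\varphi(T_1)=2n^{-1/2}\omega_i^1F+\tilde O(1/n),\qquad F=\varphi'(T_1)\langle\mathcal A\mathbb G^1,\mathcal A\Delta\psi_\cdot(U_i)\rangle .
$$

Let $F^{(k)}$ be obtained by exchanging the indices $i$ and $k$ in the auxiliary variables. For $\mathbb G^1$ this amounts to replacing two observations, so $F-F^{(k)}=\tilde O(n^{-1/2})$. By exchangeability,
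$$
\sum_k\mathrm E^*[\omega_i^1F^{(k)}]=\mathrm E^*\Bigl[F\sum_k\omega_k^1\Bigr]=0.
$$
Hence $\mathrm E^*[\omega_i^1F]=\tilde O(n^{-1/2})$, as required. ∎

### 3.4 Level of the tests

For finite $M$, let $G_M$ be the distribution function of $\mathcal B((M+1)(1-\alpha),(M+1)\alpha)$. Let $G_\infty$ be the point mass at $1-\alpha$. Put
$$
\kappa_M=\int_0^1\nu(H^{-1}(y))\,dG_M(y).
$$

**Theorem 3.6.** *Assume Condition 2.1, and let $\tau\in\{0,1\}$, $\alpha\in(0,1)$ and $\epsilon>0$. There is a constant $K$, independent of $n$ and of $M\le\infty$, such that the following hold.*

*(i) For halving (H),*
$$
|\mathrm P(\mathrm{reject})-\alpha|\le Kn^\epsilon\min(Mn^{-1},n^{-3/4}).
$$

*(ii) For each of the schemes (E), (S) and (β), we have $\inf_M\kappa_M>0$ and*
$$
|\mathrm P(\mathrm{reject})-\alpha+\kappa_Mn^{-1/2}|\le Kn^{-2/3+\epsilon}.
$$

*Proof.* By Lemma A.2, $\nu$ is continuous and positive on $(0,\infty)$ in case (ii). This gives $\inf_M\kappa_M>0$.

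The common shift $\mu n^{-1/2}$ does not affect the test. With $H^*(x)=\mathrm P^*(\tilde T_1<x)$,
$$
\mathrm P(\mathrm{reject})=\mathrm E\,G_M(H^*(\tilde T_0)). \tag{3.7}
$$

*Finite $M$.* The first two derivatives of $G_M$ are $O(M)$. Expand (3.7) about $H(\tilde T_0)$. Put $\Delta_b=\mathbf 1\{\tilde T_b<\tilde T_0\}-H(\tilde T_0)$. Since the replicates are conditionally independent,
$$
\mathrm P(\mathrm{reject})=\mathrm E\,G_M(H(\tilde T_0))+\mathrm E[G_M'(H(\tilde T_0))\Delta_1]+O(M)\,\mathrm E[\Delta_1\Delta_2].
$$
By Propositions 3.3 and 3.4 and Lemma A.3, the right-hand side can be evaluated under $H\otimes H_n\otimes H_n$ with total error $\tilde O(Mr_n)$. Under this measure, the three expectations are $\alpha$, $-\kappa_Mn^{-1/2}$ and $O(1/n)$. Hence
$$
\mathrm P(\mathrm{reject})=\alpha-\kappa_Mn^{-1/2}+\tilde O(Mr_n). \tag{3.8}
$$

*Infinite $M$.* Let $\phi$ be an even Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
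$$
\bar H(x)=\mathrm E^*\int_{-n^\delta}^xn^\delta\phi(n^\delta(z-\tilde T_1))\,dz .
$$
By Proposition 3.4, $\mathrm E|\mathrm E^*e^{\mathrm itT_1}|^2=\mathrm Ee^{\mathrm it(T_1-T_2)}$ is negligible for $n^\delta\le|t|\le n^{1-\delta}/2$. Esseen's smoothing inequality then gives $\sup_x|H^*-\bar H|=\tilde O(1/n)$.

Let $x_0=H^{-1}(1-\alpha)$. By Lemma 3.5 and Burkholder's inequality, $\bar H(x_0)$ and $\bar H'(x_0)$ are within $\tilde O(n^{-1/2})$ of their means. By Proposition 3.3 and Fourier inversion, these means are $H_n(x_0)+\tilde O(r_n)$ and $h(x_0)+\tilde O(n^{-1/2})$. Also $\|\bar H''\|_\infty=\tilde O(1)$. Define
$$
\Xi=\{\bar H(x_0)-(1-\alpha)\}/h(x_0)=\tilde O(n^{-1/2}).
$$
Since $H^*$ is monotone, the rejection event lies between the two events $\{\tilde T_0+\Xi\ge x_0\pm n^{-1+c\delta}\}$, up to negligible probability.

Fix $\eta<1/2$, and take $\delta$ small compared with $1/2-\eta$. Let $J$ consist of $\lceil n^{1-\eta}\rceil$ indices. Let $\Xi'$ be $\Xi$ recomputed after replacing the $U_i$, $i\in J$, by independent copies. Lemma 3.5 and Burkholder's inequality give $\Xi-\Xi'=\tilde O(n^{-(1+\eta)/2})$. We estimate the characteristic function of $\tilde T_0+\Xi'$ on three ranges.

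- For $n^{\eta+\delta}\le|t|\le n^{1-\delta}$, it is negligible by Proposition 3.4, because $\Xi'$ does not involve the observations in $J$.
- For $n^\delta\le|t|\le n^{\eta+\delta}$, the variable $t\Xi'$ is bounded in every $L^p$ by a fixed negative power of $n$. So we may expand $e^{\mathrm it\Xi'}$ to any fixed order. By Fourier inversion, each $\mathrm E[e^{\mathrm it\tilde T_0}\Xi'^{\,k}]$ is a combination, of polynomially bounded total weight, of joint characteristic functions of $\tilde T_0$ and at most $k$ replicates. These are negligible by Proposition 3.4, applied to the complement of $J$.
- For $|t|\le n^\delta$, it equals $\mathrm E[e^{\mathrm it\tilde T_0}(1+\mathrm it\Xi)]+\tilde O(n^{-(1+\eta)/2})$. By Proposition 3.3, the first term is
$$
\hat H(t)\{1-\mathrm itn^{-1/2}\nu(x_0)/h(x_0)\}+\tilde O(r_n).
$$

By Lemma A.3, $\tilde T_0+\Xi'$ has distribution function $H(\,\cdot+n^{-1/2}\nu(x_0)/h(x_0))$ up to $\tilde O(r_n+n^{-(1+\eta)/2})$. Therefore
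$$
\mathrm P(\mathrm{reject})=\alpha-n^{-1/2}\nu(x_0)+\tilde O(r_n+n^{-(1+\eta)/2}), \tag{3.9}
$$
uniformly for $\alpha$ in compact subsets of $(0,1)$.

*Conclusion.* For finite $M$, (3.7) is the mixture over $y\sim G_M$ of the rejection probabilities of the infinite-$M$ test at level $1-y$. If $M>n^\delta$, then $G_M$ puts negligible mass outside a fixed compact subset of $(0,1)$. So (3.9) holds for such $M$, with $\kappa_M$ in place of $\nu(x_0)$. For $M\le n^\delta$, use (3.8).

Taking $\eta$ close to $1/2$ and $\delta$ small proves (ii), and the bound $n^{-3/4+\epsilon}$ in (i). The bound $Mn^{-1+\epsilon}$ in (i) is (3.8). ∎

Setting $t_1=t_2=0$ in Proposition 3.3 for scheme (H), and using Proposition 3.4 and Lemma A.3, we also obtain the second-order law of the estimators themselves.

**Corollary 3.7.** *Assume Condition 2.1, and let $H$ be the distribution function of $\|\mathbb G^C\|^2$. For every $\epsilon>0$, uniformly in $x$,*
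$$
\begin{aligned}
\mathrm P(n\|\mathbb C_n-C\|^2\le x)&=H(x)+O(n^{-1+\epsilon}),\\
\mathrm P(n\|\mathbb C_n^\beta-C\|^2\le x)&=H(x+\mu n^{-1/2})+O(n^{-1+\epsilon}),
\end{aligned}
$$
*where $\mu=\sum_j\int\dot C_j(u)\{1-\dot C_j(u)\}\{u_j(1-u_j)/\pi\}^{1/2}\,du>0$.*

The integrand of $\mu$ is the variance reduction found by Janssen et al. [11] for Bernstein estimators. The corollary shows that, at degree $n$, it translates the whole distribution of the loss.

## 4 Comparison of the schemes

Formula (3.6) identifies the source of the error. An observation that is used at two different thresholds contributes the distance between them. The original statistic uses each observation once, and so does halving. The other schemes use it both in the resample and in the centering term.

In particular, the error is not caused by ties or by sampling with replacement. Scheme (S) has neither, yet it has the same coefficient as (E).

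The three standard schemes differ only through the function $g$.

| Statistic | Scheme | $g(a)$ | $\mathrm Eg(Z)/\mathrm E\lvert Z\rvert$ |
|---|---|---|---|
| $\mathbb C_n$ | (E), (S) | $\lvert a\rvert$ | $1$ |
| $\mathbb C_n$ | (β) | $\mathrm E\lvert a+\sqrt2Z\rvert-2/\sqrt\pi$ | $\sqrt3-\sqrt2\approx0.32$ |
| $\mathbb C_n^\beta$ | (E), (S) | $\mathrm E\lvert a+\sqrt2Z\rvert-2/\sqrt\pi$ | $\sqrt3-\sqrt2\approx0.32$ |
| $\mathbb C_n^\beta$ | (β) | $\mathrm E\lvert a+\sqrt3Z\rvert-(1+\sqrt2)/\sqrt\pi$ | $1-1/\sqrt2\approx0.29$ |
| either | (H) | $0$ | $0$ |

The function in the second row is strictly smaller than $|a|$ for $a\ne0$. For the unsmoothed statistic, the beta bootstrap thus has a strictly smaller coefficient $\kappa_M$ than Efron's bootstrap. This holds for every copula satisfying Condition 2.1, every level and every $M$.

Under independence, $\mathbb G^C$ is independent of the $\mathbb U_j$, so $\nu=h\,\mathrm EN$. To this order, the replicates are then simply shifted by $n^{-1/2}\mathrm EN$. For the bivariate test of exchangeability, $\mathrm ET=1/30$, and $\mathrm EN$ is $\sqrt{2\pi}/12$ times the last column of the table. At $n=100$, the shift for the unsmoothed statistic is about $63\%$ of $\mathrm ET$ for Efron's bootstrap and $20\%$ for the beta bootstrap. For halving it is zero.

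## 5 Concluding Remarks

Sampling from the empirical beta copula reduces the leading level error of Efron's bootstrap but does not remove it. Halving removes it, for both the empirical copula and the empirical beta copula. It requires no estimated derivatives, no bandwidth and no treatment of ties.

Our results are asymptotic and concern quadratic statistics of independent observations. We have not treated supremum statistics or the multiplier bootstrap with estimated derivatives. We also do not know whether the rate $n^{-1+\epsilon}$ for halving holds uniformly in the number of replicates.

## Appendix

**Lemma A.1.** *Let $X$ be $n^{-1/2}$ times a sum of $n$ independent centered elements of a separable Hilbert space, each of norm at most $\Lambda\ge1$. Let $X^\circ$ be centered Gaussian with the same covariance. If $\|D^3f(x)\|\le L(1+\|x\|)^c$, then*
$$
|\mathrm Ef(X)-\mathrm Ef(X^\circ)|\le KL\Lambda^{c+3}n^{-1/2}.
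$$
*If $f$ is even and its derivatives of orders three to six satisfy this bound, then the difference is at most $KL\Lambda^{c+6}n^{-1}$.*

*Proof.* Replace the summands by Gaussian ones, one at a time, as in Lindeberg's method. The first two moments agree, and the hybrid sums have $p$th moments $O(\Lambda^p)$. This gives the first claim.

For the second, expand one order further. Each third-order term is $n^{-3/2}$ times the expectation of an odd function of a hybrid sum. By the first claim, that expectation is $O(L\Lambda^{c+6}n^{-1/2})$. ∎

**Lemma A.2.** *The functions $h$ and $\nu$ are Schwartz functions. On $(0,\infty)$ we have $h>0$, and $\nu>0$ unless $g=0$.*

*Proof.* Condition on $\mathbb U_1,\dots,\mathbb U_d$. Let $f$ belong to the range of $\mathcal A$, which is closed and infinite-dimensional. The conditional variance of $\langle f,\mathcal A\mathbb G^C\rangle$ is the squared $L^2(C)$ distance from $x\mapsto\int_{u\ge x}\mathcal A^*f\,du$ to the sums of univariate functions.

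Suppose that this distance vanishes. The density of $C$ is locally bounded below, so the function is itself such a sum. Its mixed derivative $\pm\mathcal A^*f$ is then zero, whence $f=0$.

Conditionally, therefore, $T=\sum_k\lambda_k(Z_k+m_k)^2$, with infinitely many terms and nonrandom $\lambda_k>0$. Its characteristic function is bounded by $\prod_k(1+4\lambda_k^2t^2)^{-1/4}$. So the conditional density is smooth, with nonrandom bounds on all derivatives. It is positive on $(0,\infty)$, because the first term has a positive density there and the rest is arbitrarily small with positive probability.

Now $h$ and $\nu$ are the expectations of this density multiplied by $1$ and by $N$. They have bounded derivatives and finite moments of all orders, so they are Schwartz functions. Finally, $N>0$ almost surely unless $g=0$. ∎

**Lemma A.3.** *Let $X_n\prec1$ be random vectors in $\mathbb R^k$, $k\le3$, and let $Q_n$ be signed measures whose densities are bounded in Schwartz space. Suppose that, for some $r\ge1/n$,*
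$$
\int_{|t|\le n^{1-\delta}}|\mathrm Ee^{\mathrm it\cdot X_n}-\hat Q_n(t)|\,dt=\tilde O(r).
$$
*Let $E$ be an intersection of at most three half-spaces, and let $\varphi$ be bounded by $\Lambda$ and $\Lambda$-Lipschitz. Then*
$$
\mathrm E[(\varphi\mathbf 1_E)(X_n)]=\int_E\varphi\,dQ_n+\tilde O(\Lambda r).
$$

*Proof.* Convolve both measures with the law of $n^{-1+\delta}W$, where $W$ has a Schwartz density and a characteristic function supported in $\{|t|\le1\}$. The resulting densities differ uniformly by $\tilde O(r)$. Both have negligible mass outside the ball of radius $n^\delta$, so their total variation distance is $\tilde O(r)$.

Removing the convolution moves points by at most $n^{-1+2\delta}$. This changes $\varphi$ by $\tilde O(\Lambda/n)$. It changes $\mathbf 1_E$ only within three slabs of width $O(n^{-1+2\delta})$, which have mass $\tilde O(r)$ under both smoothed measures. ∎

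**Examples for Condition 2.1.** The two bounds say that each $\dot C_j$ has bounded first and second derivatives with respect to the logits of the $u_k$. They hold whenever $C$ is smooth on the closed cube.

For a nonsingular Gaussian copula, $\dot C_j$ is a normal distribution function evaluated at a linear function of the $\Phi^{-1}(u_k)$. The latter have bounded first and second derivatives with respect to the logits, so the bounds hold.

For a Clayton copula with parameter $a>0$,
$$
\dot C_j(u)=\Bigl\{u_j^{-a}\Big/\Bigl(\sum_ku_k^{-a}-d+1\Bigr)\Bigr\}^{1+1/a}\le1 .
$$
The logarithm of this function has bounded first and second derivatives with respect to the $\log u_k$, which again suffices.
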